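# Equal intermittency for longitudinal, transversal, and mixed turbulent fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Longitudinal and transversal velocity structure functions are compared by means of exact geometric identities. For every homogeneous, isotropic, incompressible flow, every order $p\ge2$, and every separation $r$, we prove
$$(3/16)^p\le D_p^T(r)/D_p^L(r)\le(5p+5)^p .$$
No scaling is assumed, and the Reynolds number does not enter. The two scaling exponents measured between $r_1$ and $r_2$ therefore differ by at most $(p\ln p+O(p))/\ln(r_2/r_1)$, and an example shows that this bound is optimal. The moments of the positive and negative longitudinal increments differ by at most a factor $8^p$. All mixed structure functions of the same total order $p>0$ have the same asymptotic exponent, even in compressible flow. The differences reported between these exponents thus cannot persist as the scaling range grows without bound.

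## I. Introduction

A long-standing question about intermittency is how many independent families of scaling exponents the turbulent velocity has. For orthogonal unit vectors $n,t$, let
$$v^L(r)=[u(x+rn)-u(x)]\cdot n,\qquad v^T(r)=[u(x+rn)-u(x)]\cdot t .$$
We consider the longitudinal, transversal, one-sided, and mixed structure functions
$$D_p^{L,T}=\langle|v^{L,T}|^p\rangle,\qquad D_p^\pm=\langle\max(\pm v^L,0)^p\rangle,\qquad D_{a,b}=\langle|v^L|^a|v^T|^b\rangle . \tag{1}$$
At second order, isotropy and incompressibility give $D_2^T=D_2^L+\frac r2\,dD_2^L/dr$, so the exponents $\zeta_2^L$ and $\zeta_2^T$ agree. No such closed relation is available for the higher moments in (1).

Grossmann, Lohse, and Reeh [1] found numerically that the transversal intermittency corrections $\delta\xi_p=\zeta_p/\zeta_3-p/3$ are about twice the longitudinal ones at sixth order. They also obtained different She-Leveque hierarchy parameters $\beta^L,\beta^T$, and suggested that $v^L$ and $v^T$ scale independently. Other studies reported further splittings, and the original one was found again at much higher Reynolds number; see table I. A recent multifractal theory works with separate longitudinal, transversal, and mixed exponents [6].

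| ref. | flow | $Re_\lambda$ | finding |
|---|---|---|---|
| Grossmann et al. [1] | simulation | 110 | $\delta\xi_6^L=-0.21$, $\delta\xi_6^T=-0.43$ |
| Vainshtein [2] | atmosphere | – | $D_p^+$ and $D_p^-$ scale differently |
| Xu et al. [3] | jet | 500 | mixed exponents lie between $\zeta^L$ and $\zeta^T$ |
| Iyer et al. [4] | simulation, angle averaged | 650 | $\zeta_{12}^L=2.7$, $\zeta_{12}^T=2.2$ (saturated) |
| Gupta and Bewley [5] | shear flow | 1400 | $\zeta_p^L$ saturates near $2.2$ |

*Table I. Some measurements of the exponents of (1).*

On the theoretical side, SO(3) arguments suggest that the differences are finite Reynolds number effects [7], and Nelkin argued similarly for dissipation and enstrophy [8]. Drivas proved that power-law bounds on the longitudinal and the full structure function are equivalent for $p=2$ [9].

The closest rigorous work comes from elasticity. The fractional Korn inequality of Scott and Mengesha [10] bounds full increments by longitudinal ones. It was recently extended to all $1\le p\le\infty$ [11] and to a class of nonincreasing radial weights [12]. Equality of the asymptotic exponents of the *unmixed* moments for $p\ge1$ can be extracted from these inequalities, and we do not claim it as new. However, they concern integrals over separations, with unspecified constants. They do not compare $D_p^L$ and $D_p^T$ at a given $r$, and they do not treat one-sided moments, mixed moments, or $p<1$.

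Here we first compare $D_p^L$, $D_p^T$, $D_p^+$, and $D_p^-$ *at one and the same separation*, with explicit constants. This gives the optimal rate at which measured exponents must merge. Second, we show that even $\min(|v^L|,|v^T|)$ controls the whole increment. This nonlinear version of Korn's inequality settles the mixed exponents at all positive orders.

Section II defines the ensemble and derives the identities. Section III contains the bounds and their consequences for the exponents. Mixed moments are treated in section IV, and section V concludes.

## II. Set up of the ensemble and its geometric constraints

An *ensemble* is a jointly measurable random vector field $u$ on $\mathbb R^3$ whose law is invariant under translations and proper rotations, with $\langle|u|^p\rangle<\infty$. It is *incompressible* if $\nabla\cdot u=0$ in the sense of distributions. The joint law of $(v^L,v^T)$ then depends only on $r$.

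Every periodic flow, however it is forced, defines an ensemble: choose the time in the averaging interval, the origin, and the orientation of the axes uniformly at random. Then $\langle\cdot\rangle$ is the average over time, space, and directions, as in ref. [4]. The directional average matters. For instance, $u=(f(x_2),f(x_3),f(x_1))$ has $v^L=0$ along all three axes.

For fixed $p$ we write
$$\|Z\|=\langle|Z|^p\rangle^{1/p},\qquad L(r)=\|v^L(r)\|,\qquad T(r)=\|v^T(r)\| .$$
For two points, $v^L(A,B)=[u(B)-u(A)]\cdot(B-A)/|B-A|$. An overbar denotes the uniform average over a sphere or a specified part of it. For $p\ge1$ we repeatedly use Minkowski's inequality, by which the norm of an average is at most the average of the norms.

For $p\ge1$ we may assume that $u$ is smooth. Indeed, radial mollification preserves the hypotheses and converges to $u$ in $\|\cdot\|$. The norms of all increments then converge uniformly in $r$.

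We need four identities, which hold in each realization. All but the first use incompressibility.

**Rhombus.** For signs $\sigma,\tau=\pm1$ let $P_\sigma=\frac12\sigma re_1$ and $Q_\tau=\frac{\sqrt3}2\tau re_2$. The side $P_\sigma Q_\tau$ has length $r$ and direction $(-\sigma e_1+\sqrt3\tau e_2)/2$. Expanding the sum gives
$$\sqrt3\,[u_2(P_+)-u_2(P_-)]+[u_1(Q_+)-u_1(Q_-)]=-\sum_{\sigma,\tau}\sigma\tau\,v^L(P_\sigma,Q_\tau). \tag{2}$$
Both brackets are transversal increments, over the distances $r$ and $\sqrt3r$.

**Sphere over a diameter.** Let $|B-A|=r$, and let $C$ run over the sphere with diameter $AB$. Its outer normal is $[(C-A)+(C-B)]/r$, and $\overline{C-A}=-\overline{C-B}=(B-A)/2$. Since the flux through the sphere vanishes,
$$\frac r2\,v^L(A,B)=-\overline{[u(C)-u(B)]\cdot(C-A)}-\overline{[u(C)-u(A)]\cdot(C-B)}. \tag{3}$$
By Thales' theorem $C-A\perp C-B$, so only transversal increments occur on the right.

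**Two spheres.** Let $B=A+sre$, with $|e|=1$ and $0<s\le1$. Put
$$g(n)=\tfrac12\left[v^L(A,A+rn)+v^L(B,B-rn)\right].$$
The intersection of the balls of radius $r$ about $A$ and $B$ is bounded by the points $A+rn$ and $B-rn$ with $n\cdot e>s/2$. The outer normals there are $n$ and $-n$. Zero flux means that $[u(A+rn)-u(B-rn)]\cdot n$ has mean zero on this cap of directions. Hence
$$2\overline g=[u(B)-u(A)]\cdot\overline n,\qquad \overline n=\tfrac14(2+s)e .$$
The union of the balls gives the same relation on the cap $n\cdot e<s/2$, where $\overline n=-\frac14(2-s)e$. Therefore
$$v^L(A,B)=\frac8{2+s}\;\overline g\,\Big|_{n\cdot e>s/2}=-\frac8{2-s}\;\overline g\,\Big|_{n\cdot e<s/2}. \tag{4}$$

**Filtered velocity.** Let $b_\rho(x)$ be the mean of $u$ over the ball of radius $\rho$ about $x$. Gauss' theorem for $y_i\,u(x+y)$, together with $\overline{n_in_j}=\delta_{ij}/3$, gives
$$b_\rho(x)-u(x)=3\,\overline{n\,v^L(x,x+\rho n)}. \tag{5}$$
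Filters built from the longitudinal projection also appear in Eyink's local 4/5 law [13]. Now define
$$U(x)=5\int_0^1s^4\,b_{sr}(x)\,ds=\frac{15}{8\pi r^5}\int_{|y|<r}(r^2-|y|^2)\,u(x+y)\,dy . \tag{6}$$
For the strain $S_{ij}=\frac12(\partial_iU_j+\partial_jU_i)$, integration by parts and Gauss' theorem for $y_iy_j\,u(x+y)$ give
$$S_{ij}(x)=\frac{15}{8\pi r^5}\int_{|y|<r}(y_iu_j+y_ju_i)\,dy=\frac{15}{2r}\,\overline{n_in_j\,v^L(x,x+rn)}. \tag{7}$$
In the last step $u(x)$ could be subtracted because odd moments of $n$ vanish.

## III. Bounds for longitudinal and transversal structure functions

Let $p^*=\max\{p,\,p/(p-1)\}$.

**Theorem 1.** *For every incompressible ensemble, every $p\ge1$, and every $r>0$:*

*(a) $L(r)\le\frac{16}3\,T(r)$.*

*(b) $T(r)\le5(p^*+1)\,L(r)$, provided $p>1$.*

*(c) $8^{-p}D_p^+(r)\le D_p^-(r)\le8^pD_p^+(r)$.*

*(d) $\sqrt3\,T(r)\le T(\sqrt3r)+4L(r)$.*

*Proof.* Part (d) follows by taking norms in (2).

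For (a), take two points at distance $\rho\le2r$ in the plane $x_3=0$. Some third point of this plane is at distance $r$ from both. The component $u_3$ is transversal for all three pairs, so $T(\rho)\le2T(r)$. We insert this in (3) and use $\overline{|C-A|}=\overline{|C-B|}=2r/3$. The result is $\frac r2L(r)\le2\cdot\frac{2r}3\cdot2T(r)$, which is (a).

For (c), set $s=1$ in the second form of (4). It expresses $-v^L(A,B)/8$ as an average of variables that are each distributed as $v^L(r)$. Jensen's inequality gives
$$\langle\Phi(-v^L(r)/8)\rangle\le\langle\Phi(v^L(r))\rangle$$
for the convex functions $\Phi(z)=\max(\pm z,0)^p$. This is (c).

For (b), we estimate $u-U$ and $\nabla U$ separately. The first form of (4) gives $L(sr)\le\frac8{2+s}L(r)$. With (5), (6), and $\overline{|n_2|}=\frac12$, we obtain
$$\|U_2-u_2\|\le60\,L(r)\int_0^1\frac{s^4\,ds}{2+s}\le\frac{17}4\,L(r), \tag{8}$$
since the integral is $16\ln\frac32-\frac{77}{12}=0.07077\ldots$. From (7) and $\overline{|n_1n_2|}=2/(3\pi)$,
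$$\|S_{12}\|\le\frac5{\pi r}\,L(r). \tag{9}$$

It remains to bound $W=\frac12(\partial_1U_2-\partial_2U_1)$. We follow the usual singular integral proof of Korn's inequality. For any vector field $U$, the identity $2\partial_kS_{kj}=\Delta U_j+\partial_j\nabla\cdot U$ implies
$$\Delta W=(\partial_1^2-\partial_2^2)S_{12}+2\partial_1\partial_2\frac{S_{22}-S_{11}}2+\partial_1\partial_3S_{23}-\partial_2\partial_3S_{13}.$$
We use one published estimate [14]: on $L^p(\mathbb R^3)$, $1<p<\infty$, the operators $\Delta^{-1}(\partial_i^2-\partial_j^2)$ and $2\Delta^{-1}\partial_i\partial_j$, $i\ne j$, have norm at most $p^*-1$. It yields
$$\|W\|\le(p^*-1)\left(\|S_{12}\|+\tfrac12\|S_{22}-S_{11}\|+\tfrac12\|S_{23}\|+\tfrac12\|S_{13}\|\right). \tag{10}$$
To obtain (10) for the ensemble norm, apply the $L^p(\mathbb R^3)$ estimate to $\chi(x/R)U(x)$, with a smooth cutoff $\chi$. Take the ensemble norm and divide by $R^{3/p}\|\chi\|_{L^p}$. By homogeneity, the terms containing $\nabla\chi$ are $O(1/R)$, and the others give (10) as $R\to\infty$.

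By isotropy, $S_{23}$, $S_{13}$, and $\frac12(S_{22}-S_{11})$ all have the law of $S_{12}$. For the last of these, turn the axes by $45^\circ$. Hence $\|W\|\le3(p^*-1)\|S_{12}\|$. Since $\partial_1U_2=S_{12}+W$, eqs. (8) and (9) give
$$T(r)\le2\|U_2-u_2\|+r\|\partial_1U_2\|\le\left[\frac{17}2+\frac5\pi(3p^*-2)\right]L(r).$$
For $p^*\ge2$ the bracket is smaller than $5(p^*+1)$. ∎

Theorem 1 holds in the viscous subrange, in the inertial subrange, and on the forcing scales alike. To translate it into exponents, take $r_1<r_2$ at which the structure functions are nonzero, and define the measured slope
$$\zeta_p(r_1,r_2)=\frac{\ln[D_p(r_2)/D_p(r_1)]}{\ln(r_2/r_1)} .$$
Applying (a)–(c) at both ends gives the following.

**Corollary.** *For every incompressible ensemble and every $p>1$,*
$$|\zeta_p^L-\zeta_p^T|\le\frac{p\,\ln[80(p^*+1)/3]}{\ln(r_2/r_1)},\qquad|\zeta_p^+-\zeta_p^-|\le\frac{p\ln64}{\ln(r_2/r_1)}. \tag{11}$$

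Consider any sequence of flows and fitting ranges with $r_2/r_1\to\infty$ along which the $\zeta_p^L$ converge. By (11), the $\zeta_p^T$ converge to the same limits. The same then holds for the extended self similarity exponents $\xi_p=\zeta_p/\zeta_3$ and for the ratios $\rho_{p,q}=\delta\xi_p/\delta\xi_q$, whenever the limiting denominators are nonzero. The parameters $\beta^L$ and $\beta^T$ of ref. [1] are computed from the $\rho_{p,q}$, so the limiting exponents give $\beta^L=\beta^T$. If either family of limiting exponents saturates at large $p$, both saturate at the same value.

Ref. [1] also points out that no counterpart of the 4/5 law is known for $D_3^T$. Part (a) provides an inequality:
$$D_3^T(r)\ge(3/16)^3\,|\langle(v^L(r))^3\rangle| .$$
Where the 4/5 law holds, the right side is proportional to $r$. Asymptotically, therefore, $\zeta_3^T\le1$.

Unlike the other constants in Theorem 1, the one in (b) grows with $p$. This growth is necessary.

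**Proposition.** *There is an incompressible ensemble with $T(3)=L(3)>0$ and*
$$\lim_{r\to0}\frac{T(r)}{L(r)}\ge\frac p{3\mathrm e}-2\qquad\text{for all }p\ge1 .$$

*Proof.* We use the standard counterexample to Korn's inequality in the maximum norm. Let $u=\ln(1/|x|)\,e_3\times x$ for $|x|<1$, let $u=0$ in the rest of the box $[-\pi,\pi]^3$, and continue periodically. This field is divergence free and lies in $W^{1,p}$ for every finite $p$.

Two points at distance 3 never both lie in its support. For the associated ensemble, $D_p^L(3)$ and $D_p^T(3)$ therefore both equal $2\langle|u_1|^p\rangle$.

As $r\to0$, the increment divided by $r$ converges in $\|\cdot\|$ to $(n\cdot\nabla)u$. In the unit ball, with $\hat x=x/|x|$,
$$(n\cdot\nabla)u=\ln(1/|x|)\;e_3\times n-(n\cdot\hat x)\,e_3\times\hat x .$$
The component along $n$ has modulus at most $\frac12$, because $\hat x\perp e_3\times\hat x$. The component along $t$ differs by at most 1 from $\ln(1/|x|)\,e_3\cdot(n\times t)$.

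We may average over the unit ball alone, since its volume fraction cancels in $T/L$. The variable $e_3\cdot(n\times t)$ is uniform on $[-1,1]$ and independent of $x$. The logarithmic term thus has norm
$$\frac13\left[\frac{\Gamma(p+1)}{p+1}\right]^{1/p}\ge\frac p{6\mathrm e}.$$
Hence $\lim T/L\ge2\,[p/(6\mathrm e)-1]$. ∎

For this example with $r_2=3$ and large $p$,
$$\lim_{r_1\to0}\,(\zeta_p^L-\zeta_p^T)\ln(r_2/r_1)\ge p\ln\left(\frac p{3\mathrm e}-2\right).$$
Among incompressible fields, the logarithmic rate in the first bound of (11) therefore cannot be improved, and the best possible numerator is $p\ln p+O(p)$.

The growth with $p$ requires a locally almost smooth signal. If $T(\sqrt3r)\le3^{h/2}T(r)$ with $h<1$, part (d) gives
$$\frac{T(r)}{L(r)}\le\frac4{\sqrt3-3^{h/2}} . \tag{12}$$
For $h\le1/3$ this is below $7.54$ at every order $p\ge1$.

## IV. Scaling relations for mixed structure functions

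For $a+b=p$, Hölder's inequality gives $D_{a,b}\le L^aT^b$. A lower bound is harder. One must exclude that every large increment is almost purely longitudinal or almost purely transversal, with the choice varying from one pair of points to the next. We therefore study
$$m(r)=\min\{|v^L(r)|,|v^T(r)|\},\qquad\text{for which}\quad\langle m^p\rangle\le D_{a,b}.$$

**Theorem 2.** *For each $\varepsilon>0$ there is a constant $K_\varepsilon$ such that, for every incompressible ensemble, every $p\ge1$, and every $r>0$,*
$$L(r)\le K_\varepsilon\sup_{r\le\rho\le(1+\varepsilon)r}\|m(\rho)\| . \tag{13}$$

The next statement needs neither incompressibility nor $p\ge1$. Take a family of ensembles, for example one for each Reynolds number, with $\langle|u|^p\rangle$ uniformly bounded. For a function $Z(r)\ge0$ of the increment, let $\zeta_p[Z]$ be the supremum of those $\zeta\in[0,p]$ for which
$$\langle Z(r)^p\rangle\le Kr^\zeta$$
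holds with one $K$ for all $r$ and all members of the family. This number always exists. It is the usual inertial range exponent $\zeta\le p$ when $\langle Z^p\rangle$ is comparable to $r^\zeta$ between a cutoff $\eta\to0$ and the outer scale 1, and is $O(r^\zeta)$ below $\eta$.

**Theorem 3.** *For every $p>0$, all $Z$ with $m\le Z\le|u(x+rn)-u(x)|$ have the same exponent $\zeta_p[Z]$. In particular, $D_p^L$, $D_p^T$, and all $D_{a,b}$ with $a,b\ge0$ and $a+b=p$ have the same exponent.*

Both theorems follow from a property of one finite configuration of points. Identify a plane with $\mathbb C$, and write the velocity components in the plane as $w=u_1+iu_2$. For two points, put
$$q(x,y)=\frac{w(y)-w(x)}{y-x}=\frac{v^L+iv^T}{|y-x|},$$
where $v^T$ is the transversal component in the plane. Let $m(x,y)=\min\{|v^L|,|v^T|\}$ for this pair.

Fix an integer $N\ge1$ and let $X=\{0,1,i,1+i,2+3i\}$. No three points of $X$ are collinear. Choose a set $Y$ of 81 points in the unit disc about $N+5$, one after the other. Each new point is to avoid all lines through two, all circles through three, and all conics through five of the earlier points of $X\cup Y$. Only finitely many curves are excluded at each step, so this is possible. All distances between $X$ and $Y$ lie in $[N,N+10]$.

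**Lemma.** *There is a constant $c$, depending only on the configuration, such that for every $w:X\cup Y\to\mathbb C$,*
$$|q(0,1)-q(0,i)|+|q(0,1)-q(1,i)|\le c\sum_{x\in X,\;y\in Y}m(x,y). \tag{14}$$

*Proof.* Suppose first that the right side vanishes. Then each $q(x,y)$ with $x\in X$, $y\in Y$ lies on the real or the imaginary axis. We show in three steps that $w$ is complex affine on $X$, so that the left side vanishes too.

*Step 1: selection.* For each $y$, three of the five numbers $q(x,y)$ lie on the same axis. There are $2\binom53=20$ choices of axis and triple, so five of the 81 points share a choice. Replacing $w$ by $iw$ if necessary, we obtain $x_1,x_2,x_3\in X$ and $y_1,\dots,y_5\in Y$ with
$$[w(y_j)-w(x_k)]\cdot(y_j-x_k)=0\qquad\text{for all }j,k .$$
The dot is the scalar product of $\mathbb R^2$.

*Step 2: rigidity.* This step is the conic criterion for bipartite frameworks of Bolker and Roth [15]; we include the argument. Let $\psi(z)=Gz+b$ be the real affine map that agrees with $w$ at $x_1,x_2,x_3$. The polynomials
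$$f_j(z)=[w(y_j)-\psi(z)]\cdot(y_j-z)$$
all have the quadratic part $z\cdot Gz$, and all vanish at the three noncollinear points $x_k$. Their differences are affine and therefore zero, so they equal one polynomial $f$.

This $f$ also vanishes at each $y_j$. No conic contains all these points, so $f\equiv0$. Thus $G$ is antisymmetric, that is, $\psi(z)=i\omega z+b$ with real $\omega$. Now $f_j(z)=[w(y_j)-\psi(y_j)]\cdot(y_j-z)\equiv0$, whence $w(y_j)=\psi(y_j)$.

*Step 3: extension.* Take any $x\in X$ and put $d=w(x)-\psi(x)$. Then
$$q(x,y_j)=i\omega+\frac d{x-y_j},\qquad j=1,\dots,5 .$$
Three of these numbers lie on the same axis. If $d\ne0$, the map $y\mapsto i\omega+d/(x-y)$ is a Möbius transformation that sends $x$ to $\infty$. The preimage of that axis is then a circle or line through $x$ and three of the $y_j$, contrary to the choice of $Y$. So $d=0$, and $w=\psi$ on $X$.

Now let $w$ be arbitrary. Select one of $v^L,v^T$ for each of the 405 pairs. The selected quantities are real linear functionals of $w$. By steps 1–3, the two differences on the left of (14) vanish on the common kernel of these functionals. Their real and imaginary parts are therefore linear combinations of the functionals.

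There are finitely many selections, so one constant bounds all the coefficients. Selecting, for the given $w$, the component of smaller modulus in each pair proves (14). ∎

We apply the lemma to $w(z)=(u_1+iu_2)(s\,\mathrm{Re}\,z,\;s\,\mathrm{Im}\,z,\;0)$, where $s>0$. Then $m(x,y)$ has the law of $m(s|y-x|)$.

*Proof of Theorem 2.* Choose $N\ge10/\varepsilon$ and $s=r/N$. Let $M$ be the supremum in (13). All separations $s|y-x|$ lie in $[r,(1+\varepsilon)r]$, so the real part of the first difference in (14) gives
$$\|v^L(0,se_1)-v^L(0,se_2)\|\le405\,cM .$$
By isotropy, the same holds for any two perpendicular directions. Any two directions have a common perpendicular, so for every $n$
$$\|v^L(0,se_1)-v^L(0,sn)\|\le810\,cM .$$
Incompressibility gives $\overline{v^L(0,sn)}=0$. Averaging over $n$, we find $L(s)\le810\,cM$. Finally $L(r)\le NL(s)$, by dividing a segment into $N$ equal parts. Thus (13) holds with $K_\varepsilon=810\,cN$. ∎

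*Proof of Theorem 3.* Take $N=1$. Put $\gamma=\min(1,p)$, so that $\|\cdot\|^\gamma$ obeys the triangle inequality. Let
$$F(s)=\|v^L(s)+iv^T(s)\|^\gamma .$$
It is bounded uniformly in $s$ and over the family.

Clearly $\zeta_p[Z]\le\zeta_p[m]$. For the converse, let $0\le\zeta<\zeta_p[m]$, so that $h=\zeta/p<1$. By (14),
$$|q(0,1)|\le|q(1,i)|+c\sum m(x,y).$$
Since $|1-i|=\sqrt2$, taking norms gives
$$F(s)\le2^{-\gamma/2}F(\sqrt2s)+Ks^{\gamma h},$$
with $K$ uniform over the family. We iterate, as in the proof of Marchaud's inequality:
$$F(s)\le2^{-J\gamma/2}F(2^{J/2}s)+Ks^{\gamma h}\sum_{j=0}^{J-1}2^{-j\gamma(1-h)/2}.$$
As $J\to\infty$ the first term vanishes and the series converges, so $F(s)\le K's^{\gamma h}$.

The third component of the increment has the law of $v^T$. Hence $\|Z(s)\|^\gamma\le2F(s)$, and $\langle Z(s)^p\rangle\le K''s^\zeta$. Thus $\zeta_p[Z]\ge\zeta$. ∎

## V. Summary, conclusions, and outlook

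In incompressible flow, the direction averaged longitudinal, transversal, and one-sided structure functions of any order $p>1$ agree at each separation up to explicit factors that depend only on $p$. Mixed moments obey a corresponding bound within arbitrarily narrow windows of scales. Longitudinal, transversal, and mixed moments share one asymptotic exponent for every $p>0$, with or without incompressibility.

The independent scaling of $v^L$ and $v^T$ proposed in ref. [1] is therefore excluded as an asymptotic property of isotropic turbulence. The reason is kinematic: both are increments of the same vector field. Kinematics does, however, leave room for the asymmetry seen there. The ratio $T/L$ can be of order $p$, whereas $L/T$ never exceeds $16/3$.

Our results do not contradict the measurements in table I. For $p=6$, eq. (11) allows a gap of $0.22$ over about 62 decades. If $h\le1/3$ at $r_1$ and $T\ge L$ at $r_2$, eq. (12) lowers this to about 24 decades. The bounds thus decide the limit, but they do not predict the Reynolds number at which the gap visibly closes. Our optimality example is kinematic, and the Navier-Stokes dynamics may close the gap much faster.

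Several questions remain open. The numerical constants in Theorem 1 are not optimized, and $K_\varepsilon$ is not evaluated. We have not proved (13) with $\varepsilon=0$, nor the one-sided bound for $p<1$. The values of the common exponents $\zeta_p$ are not determined by these arguments and must come from the dynamics.

## References

[1] S. Grossmann, D. Lohse, and A. Reeh, Phys. Fluids **9**, 3817 (1997); arXiv:chao-dyn/9704014.

[2] S. I. Vainshtein, Phys. Rev. E **56**, 6787 (1997); see also S. I. Vainshtein and K. R. Sreenivasan, Phys. Rev. Lett. **73**, 3085 (1994).

[3] G. Xu, R. A. Antonia, and S. Rajagopalan, EPL **79**, 44001 (2007).

[4] K. P. Iyer, K. R. Sreenivasan, and P. K. Yeung, Phys. Rev. Fluids **5**, 054605 (2020); arXiv:2002.11900.

[5] D. Gupta and G. P. Bewley, arXiv:2605.01867 (2026).

[6] D. Buaria, arXiv:2601.12528 (2026).

[7] V. S. L'vov, E. Podivilov, and I. Procaccia, Phys. Rev. Lett. **79**, 2050 (1997); L. Biferale and I. Procaccia, Phys. Rep. **414**, 43 (2005).

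[8] M. Nelkin, Phys. Fluids **11**, 2202 (1999).

[9] T. D. Drivas, arXiv:2111.03493 (2021), Lemma 1; see also arXiv:2601.09619 (2026).

[10] J. Scott and T. Mengesha, arXiv:1808.02133 (2018).

[11] T. Mengesha and J. M. Scott, arXiv:2610.33325 (2026).

[12] J. M. Scott, arXiv:2610.28268 (2026).

[13] G. L. Eyink, Nonlinearity **16**, 137 (2003).

[14] R. Bañuelos and P. J. Méndez-Hernández, Indiana Univ. Math. J. **52**, 981 (2003); A. Volberg and F. Nazarov, St. Petersburg Math. J. **15**, 563 (2004); S. Geiss, S. Montgomery-Smith, and E. Saksman, Trans. Amer. Math. Soc. **362**, 553 (2010). For related bounds on Korn's constant, see G. Cassese, arXiv:2603.22431 (2026).

[15] E. D. Bolker and B. Roth, Pacific J. Math. **90**, 27 (1980).
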